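# Singular vectors and the Feigin–Fuchs theorem for the deformed Virasoro algebra away from roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiraishi, Kubo, Awata and Odake showed that rectangular Macdonald functions are singular vectors of the deformed Virasoro algebra for generic $q,t$. We classify all singular vectors in all Fock modules whenever the algebra is defined and $q,t$ are not roots of unity. Each is a single Macdonald function, but non-rectangular shapes occur. In the same generality we determine all submodules of Verma and Fock modules and all irreducible highest weight characters. We deduce that the deformed Felder complex resolves the irreducible module. Jimbo, Lashkevich, Miwa and Pugai conjectured this in 1996 for generic values of the deformation parameter; we prove it for every value.

## 1. Introduction

### 1.1 Definitions

Put $\kappa=q/t$. **Throughout, $q,t\in\mathbb C^\times$ are not roots of unity, and $\kappa^n\ne-1$ for all $n\ge1$.** The last condition is needed to define the algebra. Set
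$$h_n=\frac{(1-q^n)(1-t^{-n})}{1+\kappa^n},\qquad f(z)=\sum_{l\ge0}f_lz^l=\exp\sum_{n\ge1}\frac{h_nz^n}{n}.$$
A *module* is a $\mathbb Z$-graded space, bounded below and with finite-dimensional components, with operators $T_n$ of degree $-n$ such that
$$\sum_{l\ge0}f_l\,(T_{m-l}T_{n+l}-T_{n-l}T_{m+l})=-(1-q)(1-t^{-1})\frac{\kappa^m-\kappa^{-m}}{1-\kappa}\,\delta_{m+n,0}.\tag{1}$$
The right side is read as a Laurent polynomial in $q,t$. Submodules and homomorphisms respect the grading. Write $T(z)=\sum T_nz^{-n}$.

A *singular vector of weight* $w=(\lambda,d)$ is a nonzero vector $y$ of degree $d=\deg w$ with $T_0y=\lambda y$ and $T_ny=0$ for $n>0$. The Verma module is $M(w)$, and its simple quotient is $L(w)$. On the graded dual $V^\vee$, $T_n$ acts as the transpose of $T_{-n}$. Put $\operatorname{ch}V=\sum\dim V_d\,x^d$ and $\mathcal P=\sum\pi(n)x^n=\prod_{n\ge1}(1-x^n)^{-1}$.

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions, and let $\partial_n=\partial/\partial p_n$. For $n>0$ put
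$$\mathbf b_{-n}=\frac{1-t^{-n}}{1+\kappa^n}p_n,\qquad \mathbf b_n=n(1-q^n)\partial_n .$$
For $u\in\mathbb C^\times$, the Fock module $F(u)$ is $\Lambda$ with $T(z)=uY_+(z)+u^{-1}Y_-(z)$, where
$$Y_+(z)=\exp\Big(\sum_{n>0}\frac{\mathbf b_{-n}z^n}n\Big)\exp\Big(-\sum_{n>0}\frac{\mathbf b_nz^{-n}}n\Big),\qquad Y_-(z)=\;:\!Y_+(\kappa z)^{-1}\!:.$$
This is the realization of [SKAO] with $z$ rescaled. The vector $1$ has weight $(u+u^{-1},0)$. Let $J_\mu$ be the integral form of the Macdonald function [Mac]. Its coefficients are polynomials in $q,t$ [GT].

Define
$$X(u)=\{(r,s)\in\mathbb Z^2:\ t^rq^{-s}=u^2\}.$$
The lattice $X(1)$ is either $0$ or $\mathbb Z(a,b)$ with $a>0$, $b\neq0$. In the second case we speak of *positive* or *negative resonance*, according to the sign of $b$. The integers $a,b$ need not be coprime.

### 1.2 Previous results

The main theorem of [SKAO] is a deformation of a theorem of Mimachi and Yamada [MY].

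> **Theorem [SKAO].** For generic $q,t$ and $u^2=t^rq^{-s}$ with $r,s\ge1$, the function $J_{(s^r)}$ is a singular vector of $F(u)$, with $T_0$-eigenvalue $ut^{-r}+u^{-1}t^r$.

The later work closest to ours is as follows.

* Bouwknegt and Pilch [BP] proved the Kac determinant formula and studied roots of unity.
* Higher rank versions of the theorem, at generic parameters, are in [AKOS] and [Oh].
* Yanagida [Y] computed the normalization of the singular vectors and described embedding diagrams of Verma modules. His uniqueness statement, at most one singular vector in each degree, is deduced from the Virasoro limit. That argument does not control an individual complex point $(q,t)$, and the example below shows that the statement can fail at one.
* Feigin, Feigin, Jimbo, Miwa and Mukhin [FFJMM] constructed irreducible modules of quantum toroidal $\mathfrak{gl}_1$ with the minimal model characters. These correspond to one special family of highest weights here.
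* Jimbo, Lashkevich, Miwa and Pugai [JLMP] constructed the deformed Felder complex. They expected it to resolve an irreducible module "at least for generic values of $x$", and noted that "a rigorous proof is still lacking". The statement is used in later work, for example [LPST, §3.3]. I know of no proof valid for every $x$.

### 1.3 Results

**Theorem A.** For every $u$, the singular vectors of $F(u)$ are exactly the nonzero multiples of the following functions, all of which are nonzero.

1. The constant $1$.
2. $J_{(s^r)}$, where $(r,s)\in X(u)$ and $r,s\ge1$.
3. $J_{(m^{r-l},\,s^{l})}$, where $(r,s)\in X(u)$, $\ 0<l<r$, $\ 0<s<m$ and $t^lq^m=1$.

Two of them are proportional if and only if their $T_0$-eigenvalues agree. They span the common kernel of the $T_n$, $n>0$.

**Example.** Let $qt=-1$ and $u^2=t^3/q$. The singular vectors are $1$, $J_{(3)}$, $J_{(1,1,1)}$ and $J_{(2,1,1)}$. The last is not rectangular. The two of degree $3$ have the distinct eigenvalues $\pm u(q^3-q)$. By Theorem C this Fock module is a Verma module. A Virasoro Verma module never has two independent singular vectors of the same degree.

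For $w=(u+u^{-1},d)$, draw one arrow
$$w\longrightarrow (ut^{-r}+u^{-1}t^r,\ d+rs)\qquad\text{for each }(r,s)\in X(u)\text{ with }rs>0.$$
The arrows are unchanged by $u\mapsto u^{-1}$. Write $w\le w'$ if there is a path from $w$ to $w'$, and put $\Omega(w)=\{w':w'\ge w\}$. The *layer* $\ell(w')$ is the length of the longest path from $w$ to $w'$. We shall see that each layer has at most two elements, and that $w'<w''$ in $\Omega(w)$ exactly when $\ell(w')<\ell(w'')$. Elements of consecutive layers are called *adjacent*.

**Theorem B.** For all weights $w,w'$,
$$[M(w):L(w')]=\dim\operatorname{Hom}(M(w'),M(w))=\begin{cases}1&w\le w',\\0&\text{otherwise.}\end{cases}$$
Nonzero homomorphisms between Verma modules are injective. Every submodule of $M(w)$ is a sum of at most two Verma submodules. Moreover $\operatorname{ch}L(w)=\chi(w)\mathcal P$, where
$$\chi(w)=\begin{cases}x^{\deg w}-x^{\deg w^1}&\text{if layer 1 is a single weight }w^1,\\[2pt] \sum_{w'\ge w}(-1)^{\ell(w')}x^{\deg w'}&\text{otherwise.}\end{cases}$$

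Now let $w=(u+u^{-1},0)$. Let $S$ and $S^\vee$ be the sets of targets of the arrows from $w$ with $r,s>0$ and with $r,s<0$, respectively. Define $\operatorname{ht}=\mathbf 1_{S^\vee}-\mathbf 1_S$ on $\Omega(w)$.

**Theorem C.** $F(u)$ has the same composition factors as $M(w)$.

1. Without resonance, or at negative resonance, $F(u)\cong M(w)$ if $S^\vee=\emptyset$, and $F(u)\cong M(w)^\vee$ otherwise.
2. At positive resonance, a submodule of $F(u)$ is determined by its set of composition factors. A subset of $\Omega(w)$ occurs if and only if it contains, with each element, all adjacent elements of smaller height.

**Theorem D.** Assume positive resonance, $0<r<a$, $0<s<b$, and $u^2=t^rq^{-s}$. For $k\in\mathbb Z$ put
$$F_{2k}=F(ut^{ka}),\qquad F_{2k-1}=F(ut^{ka-r}),$$
with $1$ placed in degrees $k^2ab+k(rb-sa)$ and $(r-ka)(s-kb)$ respectively. Then $\dim\operatorname{Hom}(F_j,F_{j+1})=1$ for all $j$. Any choice of nonzero maps makes $F_\bullet$ a complex, with
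$$H^0(F_\bullet)\cong L(u+u^{-1},0),\qquad H^j(F_\bullet)=0\quad(j\ne0).$$
In particular, the conjecture of [JLMP] holds for every $0<x<1$.

The diagrams in Theorems B–D are those found by Feigin–Fuchs [FF] and Felder [Fe] for the Virasoro algebra. What is new is the classification in Theorem A, and the validity of Theorems B–D with no exceptional parameters. This includes the resonance curves with $\gcd(a,b)>1$, which do not pass through the Virasoro point $q=t=1$. The proofs do not use the Virasoro limit. Roots of unity are not treated.

## 2. Preliminaries

**Straightening.** Let $y$ be a singular vector. Any word of length at most $k$ in the $T_n$, applied to $y$, is a combination of vectors $T_{-\mu}y=T_{-\mu_1}T_{-\mu_2}\cdots y$, where $\mu$ is a partition with at most $k$ parts.

Indeed, use (1) to rewrite a factor $T_mT_n$ with $m>n$. Each new word is shorter, or passes through a smaller degree between these two letters. Degrees are bounded below, so the process terminates. An ordered word ending in $T_n$ with $n\ge0$ vanishes or shortens.

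**The Kac determinant.** We use the following from [BP, §2.2 and Theorem 3.3]. If $v$ is the highest vector of $M(\lambda,0)$, the $T_{-\mu}v$ form a basis. There is a symmetric form with $\langle v,v\rangle=1$ for which $T_n$ is adjoint to $T_{-n}$. Its radical is the maximal proper submodule. Its determinant in degree $n$ is
$$\det\nolimits_n(\lambda)=C_n\prod_{r,s\ge1,\ rs\le n}\Big[(\lambda^2-2-t^rq^{-s}-t^{-r}q^s)\frac{(1-q^r)(1-t^r)}{q^r+t^r}\Big]^{\pi(n-rs)},\tag2$$
with a constant $C_n\neq0$. For $\lambda=u+u^{-1}$, the first factor is $u^{-2}(u^2-t^rq^{-s})(u^2-t^{-r}q^s)$. Thus $M(w)$ is simple if no arrow leaves $w$.

By straightening, the matrices of the $T_n$ have entries in $\mathbb Q[\lambda,q^{\pm1},t^{\pm1},(1+\kappa^n)^{-1}]$. So Verma modules, their universal property, and (2) are available over any algebra over this ring.

**Multiplicities.** Every nonzero module has a singular vector in its lowest degree, so the simple modules are the $L(w)$. They are self-dual. Up to any given degree, a module has a finite filtration whose quotients are simple or vanish up to that degree.

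Let $\mathcal A_0$ be the degree zero part of the free algebra on the $T_n$. Each nonzero component of $L(\lambda,d)$ is a simple $\mathcal A_0$-module. The lowest one is a one-dimensional module $\mathbb C_\lambda$. It is the only component killed by all words in $\mathcal A_0$ ending in some $T_k$ with $k>0$. Hence $[V:L(\lambda,d)]$ is the multiplicity of $\mathbb C_\lambda$ in the $\mathcal A_0$-module $V_d$. In particular it is well defined, additive, and determined by the traces of $\mathcal A_0$ on $V_d$.

**Lemma 1.** $F(u)$ and $M(u+u^{-1},0)$ have the same multiplicities, and $F(u)^\vee\cong F(u^{-1})$.

*Proof.* For $u$ outside a countable set the Verma module is simple, so its natural map to $F(u)$ is an isomorphism. Traces of elements of $\mathcal A_0$ are Laurent polynomials in $u$, so they agree for all $u$.

On the dual space, put $\mathbf b'_{-n}=\kappa^{-n}\mathbf b_n^{\mathsf T}$ and $\mathbf b_n'=\kappa^n\mathbf b_{-n}^{\mathsf T}$. Then $[\mathbf b'_n,\mathbf b'_{-n}]=nh_n\ne0$, so the dual is the Fock space of these operators. The transpose of $Y_\pm(1/z)$ is $Y_\mp(z)$ written in the $\mathbf b'_n$. ∎

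**Lemma 2.** For each arrow $w\to w'$, the module $M(w)$ has a singular vector of weight $w'$. This also holds for parameters in any extension field of $\mathbb C$.

*Proof.* We may assume $\deg w=0$ and, after inverting $u$ if necessary, $r,s>0$.

First take $q,t$ algebraically independent over $\mathbb Q$. By the theorem of [SKAO] and Lemma 1, $L(w')$ is a factor of the radical of $M(w)$. By (2), the radical vanishes in degrees below $rs$. So it contains a singular vector of weight $w'$.

This vector solves a finite homogeneous linear system with coefficients in $\mathbb Q[q^{\pm1/2},t^{\pm1/2},(1+\kappa^n)^{-1}]$, where $u=\pm t^{r/2}q^{-s/2}$. The maximal minors of the system therefore vanish identically. So it has a nonzero solution after any specialization to a field. ∎

## 3. Homomorphisms of Verma modules

The negative modes are not closed under the relations (1), so the usual proof of injectivity does not apply. We use a model of the associated graded module instead.

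**Proposition 3.** Every singular vector of degree $n$ in $M(\lambda,0)$ has a nonzero coefficient of $T_{-1}^nv$. Every nonzero homomorphism of Verma modules is injective, and $\dim\operatorname{Hom}(M(w'),M(w))\le1$.

*Proof.* Filter $M=M(\lambda,0)$ by word length. The $T_n$ induce operators $\bar T_n$ on $\operatorname{gr}M$ that raise length by one. They satisfy (1) with right side zero, and $\bar T_n\bar v=0$ for $n\ge0$. By straightening, the universal module with these properties has dimension at most $\pi(n)$ in degree $n$. It therefore equals $\operatorname{gr}M$.

On $\mathbb C[x_1,x_2,\dots]$, with $\deg x_j=j$, define
$$x(z)=\sum_{j\ge1}x_jz^j,\qquad D_k=\sum_{j>k}x_{j-k}\frac{\partial}{\partial x_j},\qquad \Phi(z)=\exp\Big(-\sum_{k\ge1}\frac{h_kD_kz^{-k}}k\Big).$$
The derivations $D_k$ commute, and $D_kx(\zeta)=\zeta^kx(\zeta)$. Hence $\tilde T(z)=x(z)\Phi(z)$ satisfies
$$f(\zeta/z)\tilde T(z)\tilde T(\zeta)=x(z)x(\zeta)\Phi(z)\Phi(\zeta),$$
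which is symmetric in $z,\zeta$. Also
$$\prod_{i<j}f(z_j/z_i)\;\tilde T(z_1)\cdots\tilde T(z_k)1=x(z_1)\cdots x(z_k).$$
So $1$ is cyclic and is killed by $\tilde T_n$ for $n\ge0$. Comparing dimensions gives $\operatorname{gr}M\cong\mathbb C[x_1,x_2,\dots]$, with $\bar T=\tilde T$. Word length corresponds to polynomial degree.

Let $g$ be the symbol of a singular vector of degree $n$. Then $\bar T_kg=0$ for all $k\ge0$, so $x(z)\Phi(z)g$ contains only positive powers of $z$. Now $\Phi(z)g$ is a polynomial in $z^{-1}$ with constant term $g$. Looking at its lowest power of $z$ shows that $\Phi(z)g=g$. Taking the logarithm, and using $h_k\ne0$, gives $D_kg=0$ for all $k$.

If the last variable occurring in $g$ were $x_j$ with $j\ge2$, we would have $D_{j-1}g=x_1\,\partial g/\partial x_j\neq0$. So $g=cx_1^n$ with $c\ne0$. This proves the first claim and the bound on Hom.

Multiplication by $x_1$ commutes with $\tilde T(z)$. So the homomorphism defined by the singular vector induces multiplication by $cx_1^n$ on associated graded modules. It is therefore injective. ∎

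## 4. Proof of Theorem B

### 4.1 The arrows

Let $w=(u+u^{-1},0)$. If $X(u)=\emptyset$, then $\Omega(w)=\{w\}$. Without resonance, at most one arrow leaves $w$. None leaves its target, because $X(ut^{-r})=\{(-r,s)\}$.

Now assume resonance and $X(u)\ne\emptyset$. Choose $(a\theta,b\sigma)\in X(u)$ with $0\le\sigma<1$. For $\theta'\in\pm\theta+2\mathbb Z$ define
$$u(\theta')=u\,t^{a(\theta'-\theta)/2},\qquad w(\theta')=\Big(u(\theta')+u(\theta')^{-1},\ \tfrac{ab}4\big[(\theta'-\sigma)^2-(\theta-\sigma)^2\big]\Big).$$
The exponent of $t$ is an integer, and
$$X(u(\theta'))=\{(a(\theta'-k),\,b(\sigma-k)):k\in\mathbb Z\}.$$
So the arrows leaving $w(\theta')$ are
$$w(\theta')\to w(2k-\theta')\qquad\text{for }k\in\mathbb Z\text{ with }b(\theta'-k)(\sigma-k)>0.\tag3$$
The inequality says exactly that the degree increases.

For $\theta'\neq\theta''$ we have $u(\theta')\ne u(\theta'')$. Also $u(\theta')u(\theta'')=t^{a(\theta'+\theta'')/2}q^{-b\sigma}$. Hence $w(\theta')=w(\theta'')$ if and only if $\sigma=0$ and $\theta''=-\theta'$.

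**Chain case: $\sigma=0$ or $\theta\in\mathbb Z$.** Distinct weights $w(\theta')$ have distinct degrees. For any $\theta'$, each of these weights has a representative in $-\theta'+2\mathbb Z$. By (3), they are totally ordered by degree.

The number of arrows from a smaller weight to $w(\theta'')$ is the number of its representatives in that coset. It is $2$ if $\sigma=0$, $\theta\in\mathbb Z$ and $\theta''\ne0$, and it is $1$ otherwise. In particular it depends only on the target.

**Braid case: $\sigma\ne0$ and $\theta\notin\mathbb Z$.** Each interval $(i,i+1)$ contains one point $\theta_i$ of $\pm\theta+2\mathbb Z$. The weights $w_i=w(\theta_i)$ are distinct, and $2k-\theta_j=\theta_{2k-1-j}$. The integer $k$ lies between $\sigma$ and $\theta_j$ exactly when $|2k-1-j|<|j|$.

So there is one arrow $w_j\to w_i$ when $i-j$ is odd and $|i|>|j|$ (for $b>0$) or $|i|<|j|$ (for $b<0$), and there are no others. The layers of $\Omega(w_j)$ after layer $0$ are the sets $\{w_i,w_{-i}\}$. Each has two elements, except for the last layer $\{w_0\}$ when $b<0$.

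In all cases
$$\sum_{w'\ge w}\chi(w')=x^{\deg w}.\tag4$$
For a chain the sum telescopes. In the braid case, a weight in layer $\ell\ge1$ receives the coefficient $(-1)^\ell+2\sum_{0<m<\ell}(-1)^{\ell-m}+1=0$.

### 4.2 A lower bound for irreducible characters

Put $K(w)=\sum_{w\to w'}x^{\deg w'}$, counting arrows with multiplicity. The next lemma adapts Jantzen's determinant method, in the spirit of its use for the Virasoro algebra in [FF, As].

**Lemma 4.** Let $w\to w'$ be an arrow. Put $\rho=1$ if there is a second arrow $w\to w'$, and $\rho=0$ otherwise. Then, coefficientwise,
$$\operatorname{ch}L(w)\ \ge\ \big(x^{\deg w}-K(w)+K(w')+\rho\,x^{\deg w'}\big)\mathcal P .$$

*Proof.* Take $w=(u+u^{-1},0)$. Let the arrow come from $(r,s)$, and put $N=rs$. Work over $\mathcal S=\mathbb C[[\xi,\varepsilon]]$, replacing $(q,t,u)$ by $(q,te^{2\varepsilon},ue^\xi)$. By (2),
$$\det\nolimits_n=\text{unit}\cdot\prod_{(r',s')\in X(u),\ r's'>0}(\xi-r'\varepsilon)^{\pi(n-r's')}.\tag5$$
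The integers $r'$ are distinct, since $q$ is not a root of unity.

Put $\delta=\xi-r\varepsilon$ and $\mathcal O=\mathcal S/(\delta)=\mathbb C[[\varepsilon]]$. Apply Lemma 2 over $\mathbb C((\varepsilon))$ and clear denominators. This gives a singular vector $y\in M_{\mathcal O}$ of degree $N$ that is nonzero modulo $\varepsilon$. It defines a map $\iota:M'_{\mathcal O}\to M_{\mathcal O}$ from the deformation of $M(w')$. By Proposition 3, $\iota$ is injective modulo $\varepsilon$. So it is split injective in each degree.

The parameter of $M'_{\mathcal O}$ is $ut^{-r}e^{-r\varepsilon}$. In the analogue of (5) for $M'_{\mathcal O}$, a pair $(r',s')\in X(ut^{-r})$ with $r's'>0$ therefore contributes a power of $(r+r')\varepsilon$. Here $r'\ne-r$, because the pair with $r'=-r$ is $(-r,s)$, whose product is negative. Thus the Gram determinants $\det'_n$ of $M'_{\mathcal O}$ in degree $n$ satisfy
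$$\sum_n\operatorname{ord}_\varepsilon(\det\nolimits'_n)\,x^n=K(w')\mathcal P.\tag6$$

The image of $\iota$ lies in the radical. For $y_1,y_2$ in this image, choose lifts $\tilde y_1,\tilde y_2\in M_{\mathcal S}$. The class of $\delta^{-1}\langle\tilde y_1,\tilde y_2\rangle$ modulo $\delta$ is independent of the lifts, and defines a contravariant form on $M'_{\mathcal O}$. This form is $R$ times the standard one, where $R=\delta^{-1}\langle\tilde y,\tilde y\rangle\bmod\delta$.

In degree $n$, lift the standard basis of $\iota(M'_{\mathcal O})$ and extend it to a basis of $M_{\mathcal S}$. The Gram matrix takes the form
$$\begin{pmatrix}\delta A&\delta B\\ \delta B^{\mathsf T}&C\end{pmatrix}.$$
Hence, up to a unit,
$$\delta^{-\pi(n-N)}\det\nolimits_n\equiv \det A\,\det C\equiv R^{\pi(n-N)}\det\nolimits_n'\,\det C\pmod\delta.$$
By (5), the left side is nonzero modulo $\delta$, and its orders in $\varepsilon$ have generating function $(K(w)-x^N)\mathcal P$. Put $\rho'=\operatorname{ord}_\varepsilon R$. By (6), the orders of $\det C$ have generating function
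$$(K(w)-x^N-\rho'x^N-K(w'))\mathcal P.$$
On the other hand,
$$\dim L(w)_n=\operatorname{rank}C(0)\ge\pi(n)-\pi(n-N)-\operatorname{ord}_\varepsilon(\det C\bmod\delta).$$
This gives the asserted inequality with $\rho'$ in place of $\rho$.

It remains to show $R(0)=0$ when there is a second arrow. Let $\delta^*$ and $\tilde y^*$ be the corresponding linear form and lift. The element $\langle\tilde y,\tilde y^*\rangle$ is divisible by both $\delta$ and $\delta^*$, hence by their product. So the $\mathcal S$-valued functional $\delta^{-1}\langle\tilde y,\cdot\rangle$ vanishes on $\tilde y^*$ at the origin. At the origin $\tilde y^*$ is a nonzero multiple of $\tilde y$, by Proposition 3. Thus $R(0)=0$. ∎

### 4.3 Conclusion

We claim that $\operatorname{ch}L(w)\ge\chi(w)\mathcal P$ for every weight $w$. If no arrow leaves $w$, this follows from (2). Otherwise apply Lemma 4 with $w'$ in layer $1$.

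* For a chain, including the nonresonant one, $K(w)-K(w')=(1+\rho)x^{\deg w'}$.
* In the braid case, $K(w)$ is the sum over the odd layers, and $K(w')$ is the sum over the positive even layers.

In both cases the bound is $\chi(w)\mathcal P$.

By Lemma 2 and Proposition 3, $M(w')$ embeds in $M(w)$ for each $w'\ge w$. Therefore, by (4),
$$\operatorname{ch}M(w)\ \ge\ \sum_{w'\ge w}\operatorname{ch}L(w')\ \ge\ \sum_{w'\ge w}\chi(w')\mathcal P=\operatorname{ch}M(w).$$
Equality holds throughout. This gives the multiplicities and the characters. With Proposition 3 it also gives the Hom spaces.

Let $U\subset M(w)$ have $L(w')$ as a factor. Then $M(w)/U$ does not, so $M(w')\subset U$. Hence $U$ is the sum of the $M(w')$ over its factors in the lowest layer that occurs. There are at most two. ∎

## 5. Proof of Theorem A

### 5.1 The Garsia–Haiman–Tesler formula

In this subsection $q,t$ are indeterminates. Put
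$$\mathcal R=\mathbb C[q^{\pm1},t^{\pm1}][(1-q^k)^{-1},(1-t^k)^{-1}:k\ge1].$$
Let $H_\mu=t^{-n(\mu)}J_\mu$, where $n(\mu)=\sum(i-1)\mu_i$. Let $\tau$ be the automorphism $p_k\mapsto p_k+(1-t^k)^{-1}$ of $\Lambda_{\mathcal R}$. For a sequence $B=(B_k)_{k\ge1}$, write $g[B]$ for the value of $g$ at $p_k=B_k$. Define the sequence
$$B_\mu=\Big(\sum_{(i,j)\in\mu}(q^{j-1}t^{1-i})^k\Big)_{k\ge1}.$$

We use [GHT, Theorem I.1] in the following form.

> There is an $\mathcal R$-basis $\{\Pi_\nu\}$ of $\Lambda_{\mathcal R}$, with $\Pi_\emptyset=1$, such that for every partition $\mu$
> $$\tau H_\mu=G(B_\mu),\qquad\text{where } G(B):=\sum_\nu\Pi_\nu[B]\,p_\nu.\tag7$$

Here is the translation. In the alphabet $Y$ with $p_k[Y]=(1-t^k)p_k$, the function $H_\mu$ is the modified Macdonald function $\tilde H_\mu[Y;q,t^{-1}]$, and $\tau$ is $Y\mapsto Y+1$. The cited theorem states
$$\langle g,\tilde H_\mu[Y+1]\rangle_*=\big(\nabla^{-1}g[Y-\epsilon]\big)\Big|_{Y\to(1-q)(1-t^{-1})B_\mu-1},$$
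where $p_k[\epsilon]=(-1)^k$. The $*$-product is diagonal on the $p_\nu$, with entries that are units of $\mathcal R$. The operators $\nabla^{\pm1}$ have Laurent polynomial matrices in the Schur basis [BGHT, GHT]. Both substitutions are invertible over $\mathcal R$. This gives (7).

Since $\tau H_\mu$ has constant term $1$, the function $J_\mu$ is nonzero at all our parameters.

### 5.2 A criterion

Define the sequence $B(\alpha,\beta)$ by
$$B(\alpha,\beta)_k=\frac{(1-\alpha^k)(1-\beta^k)}{(1-q^k)(1-t^{-k})}.$$

**Proposition 5.** Let $\alpha\beta=u^{-2}$. Then $F(u)$ has a singular vector with eigenvalue $u(\alpha+\beta)$ if and only if $B(\alpha,\beta)=B_\mu$ for some partition $\mu$. In that case every such vector is a multiple of $H_\mu$.

*Proof.* We start from the factorization in [SKAO]. With $\psi(z)=\exp\sum_{n>0}\kappa^n\mathbf b_{-n}z^n/n$,
$$\psi(z)T(z)=u\,\eta(z)+u^{-1}\varphi(z),$$
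where
$$\eta(z)=e^{\sum(1-t^{-n})p_nz^n/n}\,e^{-\sum(1-q^n)z^{-n}\partial_n},\qquad\varphi(z)=e^{\sum(1-q^n)\kappa^{-n}z^{-n}\partial_n}.$$
Write $\eta_n,\varphi_n$ for the coefficients of $z^{-n}$. We have $\psi\in1+z\Lambda[[z]]$, $\ \tau\eta(z)\tau^{-1}=(1-z/t)\eta(z)$ and $\tau\varphi(z)\tau^{-1}=\varphi(z)$. So a nonzero homogeneous $y$ is singular with eigenvalue $u(\alpha+\beta)$ if and only if $G=\tau y$ satisfies
$$t^{-1}\eta_{n+1}G=\big(\eta_n+\alpha\beta\,\varphi_n-(\alpha+\beta)\delta_{n,0}\big)G\qquad(n\ge0).\tag8$$
These equations also make sense for formal series $G=\sum_{m\ge0}G_m$.

*A solution of (8) is determined by $G_0$.* The equations express all $\eta_kG_m$, $k\ge1$, in terms of $G_{m-1}$. Suppose $\eta_kg=0$ for all $k\ge1$. Removing the first exponential of $\eta(z)$ shows that the second one fixes $g$. Then all $\partial_ng$ vanish, so $g$ is constant. This proves the claim.

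*The series $G(B(\alpha,\beta))$ solves (8).* Each coefficient of (8) becomes a polynomial identity in $\alpha,\beta$ over $\mathcal R$. We have $B(q^s,t^{-r})=B_{(s^r)}$. So by (7) and the theorem of [SKAO], the identity holds at $(\alpha,\beta)=(q^s,t^{-r})$ for all $r,s\ge1$. These points are Zariski dense. Hence it holds identically, and after any specialization.

By (7), it follows that $H_\mu$ is singular whenever $B(\alpha,\beta)=B_\mu$. The uniqueness assertion follows as well.

Conversely, let $y$ be singular of degree $n$. After scaling, $\tau y=G(B)$ with $B=B(\alpha,\beta)$. For any symmetric function $y'$, define a linear functional $\phi_{y'}$ by letting $\phi_{y'}(\Pi_\nu)$ be the coefficient of $p_\nu$ in $\tau y'$. Then $\phi_{H_\mu}(g)=g[B_\mu]$ and $\phi_y(g)=g[B]$.

The $H_\mu$ form a basis over the fraction field of $\mathcal R$. Therefore
$$\phi_{y'}\Big(\prod_{|\mu|=n}(g-g[B_\mu])\Big)=0$$
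for all $g\in\Lambda_{\mathcal R}$ and all $y'\in\Lambda_{\mathcal R}$ of degree $n$. Specialize, and take $y'=y$. We get $\prod_\mu(g[B]-g[B_\mu])=0$ for every $g\in\Lambda$. If $B$ differed from all these $B_\mu$, a general linear combination $g$ of finitely many $p_k$ would violate this. So $B=B_\mu$ for some $\mu$. ∎

### 5.3 The shapes

The sequences $(c^k)_{k\ge1}$, $c\in\mathbb C^\times$, are linearly independent. So $B_\mu=B(\alpha,\beta)$ is equivalent to the following identity in the group ring $\mathbb Z[\mathbb C^\times]$:
$$(1-[q])(1-[t^{-1}])\sum_{(i,j)\in\mu}[q^{j-1}t^{1-i}]=(1-[\alpha])(1-[\beta]).\tag9$$
Suppose $\mu$ has $e\ge1$ distinct part sizes. The left side is $1$ plus an alternating sum of $[q^jt^{-i}]$ over the $2e+1$ vertices $(i,j)$ of the boundary staircase of $\mu$. The two end vertices have sign $-$.

For $\mu=(s^r)$, (9) holds with $(\alpha,\beta)=(q^s,t^{-r})$. For $\mu=(m^{r-l},s^l)$ the left side is
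$$1-[q^m]+[q^mt^{l-r}]-[q^st^{l-r}]+[q^st^{-r}]-[t^{-r}].$$
If $t^lq^m=1$, the third and sixth terms cancel, and (9) holds with $(\alpha,\beta)=(t^{-l},q^st^{l-r})$. So all the listed functions are singular. Those of type 3 have eigenvalue $ut^{-l}+u^{-1}t^l$.

Now take any nonconstant singular vector. Its eigenvalue can be written as $u(\alpha+\beta)$ with $\alpha\beta=u^{-2}$. By Proposition 5 it is a multiple of some $H_\mu$ satisfying (9).

*No resonance, or positive resonance.* Two staircase vertices differ by a nonzero vector $(i,j)$ with $ij\le0$. Such a vector is not in $X(1)$. So the $2e+1$ terms are distinct. Then (9) forces $e=1$, so $\mu=(s^r)$, and $u^{-2}=\alpha\beta=q^st^{-r}$.

*Negative resonance.* Put $c=-b>0$. Since $\mathbb Q$ is divisible, there is a homomorphism $\gamma:\mathbb C^\times\to\mathbb Q$ with $\gamma(q)=a$ and $\gamma(t^{-1})=c$. Apply $[g]\mapsto x^{\gamma(g)}$ to (9). The left side becomes a polynomial with constant term $1$. Hence $\gamma(\alpha),\gamma(\beta)>0$.

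By Lemma 1 and Theorem B, the weight of our vector is some $w(\theta')>w$, in the notation of §4.1. Since $\gamma(u^{-2})=ac(\theta-\sigma)$, we have $\theta>\sigma$. By Proposition 5, it suffices to find a listed function with the same eigenvalue.

Suppose we can take $\theta'=2k-\theta$, as is always possible in the chain case. Since the degree increases, $\sigma<k<\theta$. The rectangle with $(r,s)=(a(\theta-k),\,c(k-\sigma))$ has the required eigenvalue.

Otherwise we are in the braid case, with $\theta=\theta_j$, $j\ge0$, and $\theta'=\theta-2k$ with $0<k<j$. Take
$$(r,s)=(a(\theta-1),\,c(1-\sigma)),\qquad(l,m)=(ka,kc).$$
These satisfy the conditions of type 3, and $ut^{-l}=u(\theta')$.

Finally, (1) shows that $T_0$ preserves the common kernel of the $T_n$, $n>0$. A Jordan block there would give a composition factor of multiplicity at least two, contrary to Lemma 1 and Theorem B. So singular vectors span this kernel. ∎

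## 6. Proof of Theorem C

The statement on composition factors is Lemma 1.

In case 1, $X(u)$ cannot meet both open quadrants $r,s>0$ and $r,s<0$. If $S^\vee=\emptyset$, then by Theorem A the only singular vectors of $F(u)^\vee\cong F(u^{-1})$ are constants. The annihilator of the submodule generated by $1\in F(u)$ thus has no singular vector, and is zero. So $M(w)\to F(u)$ is surjective, hence bijective. If $S^\vee\neq\emptyset$, then $S=\emptyset$, and we apply the same argument to $u^{-1}$.

For case 2 we need a lemma.

**Lemma 6.** Suppose $W$ has $L(w')$ as a factor, and has no factor $L(w'')$ with $w''<w'$. Then $W$ has a singular vector of weight $w'$.

*Proof.* Let $U\subset W^\vee$ be generated by the components of degree below $\deg w'$. It has a finite filtration by highest weight modules whose highest weights have degree below $\deg w'$ and label factors of $W$. By Theorem B, $[U:L(w')]=0$. So the annihilator of $U$ in $W$ has $L(w')$ as a factor and vanishes below $\deg w'$. Its lowest component contains the required vector. ∎

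Assume positive resonance and $X(u)\neq\emptyset$. By Theorem A, $S$ and $S^\vee$ are the weights of the nonconstant singular vectors of $F=F(u)$ and of $F^\vee$. In (3), they correspond to $2k-\theta<\sigma$ and $2k-\theta>\sigma$ respectively. So §4.1 gives three patterns.

* If $\sigma=0$ and $\theta\in\mathbb Z$, then $S=S^\vee=\Omega(w)\setminus\{w\}$.
* In the other chains, the elements after $w$ lie alternately in $S$ only and in $S^\vee$ only.
* In the braid case with $w=w_j$, the set $S$ consists of the $w_i\in\Omega(w)$ with $i-j$ odd and $i<0$. The set $S^\vee$ consists of those with $i-j$ odd and $i>0$.

In the rest of this section, $x,y,z$ denote elements of $\Omega(w)$. The *support* of a subquotient is its set of factors.

Since $F$ is multiplicity-free, sums and intersections of submodules correspond to unions and intersections of supports. A submodule is determined by its support. Let $F\langle x\rangle$ be the smallest submodule with $x$ in its support. It exists because multiplicities are computed in a single finite-dimensional component. It has $L(x)$ as its unique simple quotient.

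Write $x\succeq y$ if $y$ is in the support of $F\langle x\rangle$. This is a partial order, and submodules correspond to downward closed sets. Every convex subset is the support of a subquotient, which carries the induced order. Duality reverses the order and exchanges $S$ and $S^\vee$. We must show that $\succ$ is generated by the adjacent pairs with decreasing height.

**Step 1. Covering relations of $\succ$ join adjacent weights.** A cover gives a nonsplit subquotient of length two. By Lemma 6, it or its dual is a highest weight module. The claim follows from Theorem B.

**Step 2. An element $x$ lies outside $S\cup\{w\}$ if and only if there is $y\prec x$ with $y<x$.** If there is no such $y$, apply Lemma 6 to $F\langle x\rangle$. Conversely, a singular vector of weight $x$ generates $F\langle x\rangle$, whose factors are then all $\ge x$. The dual statement holds for $S^\vee$.

**Step 3. Elements of $S$ are $\succ$-minimal, and elements of $S^\vee$ are $\succ$-maximal.** Let $x\in S$, and suppose the highest weight module $F\langle x\rangle$ is not simple. By Theorem B, it contains a singular vector whose weight $y$ is in the next layer. Then $y\in S$, and $y\notin S^\vee$ by the dual of Step 2. None of the three patterns allows this. The second claim is dual.

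**Step 4. Elements outside $S\cup S^\vee$ are pairwise incomparable.** Only the braid case needs proof. Suppose $x\succ y$ are two such elements. By Step 3, the interval between them lies in even layers. Let $W$ be the corresponding subquotient, and let $z$ lie in its lowest layer.

By Lemma 6, both $W$ and $W^\vee$ have singular vectors of weight $z$. These generate simple modules, because no odd layer occurs. So $z$ is both minimal and maximal in the interval, a contradiction.

By Steps 3 and 4, $x\succ y$ implies $\operatorname{ht}x>\operatorname{ht}y$. So $\succ$-chains have at most three elements, and $\succ$ is generated by its covers. It remains to show that all the expected covers occur.

**Step 5. Adjacent weights of different heights are comparable.** By duality, we may assume $x<y$ and $\operatorname{ht}x>\operatorname{ht}y$. Then $y\notin S^\vee$. By the dual of Step 2, some element of a lower layer is $\succ y$. Following a chain of at most two covers, we find $x'\succ y$ with $x'$ in the layer of $x$.

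If that layer has one element, then $x'=x$. In the braid case with $y$ in an even layer, $x$ and $x'$ both have height $1$, so again $x'=x$.

The remaining possibility is that $\{x,x'\}$ is an even layer $\ell\ge2$ of a braid, and $y\in S$. Let $z$ be the element of $S^\vee$ in layer $\ell-1$. By the case just treated, $z\succ x$ and $z\succ x'$. The set $\{z,x,x',y\}$ is convex by Step 1, and $z$ is its greatest element for $\succ$. By Lemma 6, the corresponding subquotient is a quotient of $M(z)$. Inside $M(z)$ we have $M(x)\supset M(y)$. Hence $x\succ y$. ∎

## 7. Proof of Theorem D

### 7.1 Nonzero maps exist

The next operator is the screening operator of [SKAO, JLMP]. We check that it is defined and nonzero at every positive resonance.

**Lemma 7.** Assume positive resonance, $m\ge1$, $n\in\mathbb Z$ and $u^2=t^mq^{-n}$. There is a nonzero operator $Q:F(ut^{-m})\to F(u)$ that commutes with $T(z)$ and raises polynomial degree by $mn$.

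*Proof.* First let $0<q,t<1$ be arbitrary. For $z=(z_1,\dots,z_m)$ put $p_k(z)=\sum_iz_i^k$ and
$$\Delta=\prod_{i\ne j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty},\qquad V=\exp\Big(\sum_{k>0}\frac{1-t^k}{1-q^k}\frac{p_k(z)\,p_k}k\Big)\exp\Big(-\sum_{k>0}(1+\kappa^k)p_{-k}(z)\,\partial_k\Big).$$
Let $\mathbb E(g)=\int g\Delta\big/\!\int\Delta$, with integrals over the unit torus. Define
$$Q=\mathbb E\big((z_1\cdots z_m)^{-n}V\big).$$

Put $A_i(c)=\prod_{j\ne i}\frac{1-cz_j/z_i}{1-z_j/z_i}$ and $\delta(y)=\sum_{k\in\mathbb Z}y^k$. The contraction in $Y_+(\zeta)V$ is $\prod_i\frac{1-z_i/\zeta}{1-tz_i/\zeta}$. The contraction in $VY_+(\zeta)$ is $t^m$ times the opposite expansion of the same function. Partial fractions, and the same computation for $Y_-$, give
$$Y_+(\zeta)V-t^{-m}VY_+(\zeta)=(1-t^{-1})\sum_i\delta\Big(\frac{tz_i}\zeta\Big)A_i(t^{-1}):\!Y_+(tz_i)V\!:,$$
$$Y_-(\zeta)V-t^{m}VY_-(\zeta)=(1-t)\sum_i\delta\Big(\frac{z_i}{\kappa\zeta}\Big)A_i(t):\!Y_-(z_i/\kappa)V\!:.$$

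In the integral of the $i$-th term of the second line, substitute $z_i\mapsto qz_i$. No pole is crossed, because $\Delta A_i(t)$ is holomorphic for $q\le|z_i|\le1$. The delta function and the normally ordered operator become those of the first line. The factor $z_i^{-n}\Delta A_i(t)$ becomes $t^{m-1}q^{-n}z_i^{-n}\Delta A_i(t^{-1})$. So $T(\zeta)Q-QT(\zeta)$ is a multiple of
$$u(1-t^{-1})+u^{-1}(1-t)t^{m-1}q^{-n}=0.$$

Next we specialize. The matrix entries of $V$ are symmetric Laurent polynomials in $z$. For such a polynomial $g$ and large $N$, orthogonality [Mac, VI (9.5)] shows that $\mathbb E(g)$ is the coefficient of $P_{(N^m)}=(z_1\cdots z_m)^N$ in the Macdonald expansion of $(z_1\cdots z_m)^Ng$.

The transition matrix between monomials and the $P_\mu$ is unitriangular. By integrality of $J_\mu$, its only denominators are $1-q^it^j$ with $i\ge0$, $j\ge1$. These do not vanish at positive resonance. So $\mathbb E$, $Q$ and the intertwining identity all specialize.

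Finally, suppose $Q=0$. Taking commutators with $\partial_k$ and $p_k$ inserts nonzero multiples of $p_k(z)$ and $p_{-k}(z)$ inside $\mathbb E$. These generate all symmetric Laurent polynomials. Inserting $(z_1\cdots z_m)^n$ and taking the vacuum matrix entry gives $\mathbb E(1)=0$, which is false. ∎

In Theorem D we are in the braid case, with $\theta=r/a$ and $\sigma=s/b$. The module $F_j$ is $F(u(\theta_j))$, with $1$ of weight $w_j$. Apply Lemma 7 with $n=s-(j+1)b$, and with $m=r$ for odd $j$ and $m=a-r$ for even $j$. Since $\deg w_j-\deg w_{j+1}=mn$, this gives a nonzero homomorphism $F_j\to F_{j+1}$.

### 7.2 Exactness

Label $L(w_i)$ by $i$. The support of $F_j$ is $I_j=\{j\}\cup\{i:|i|>|j|\}$. In $F_j$, the label $i$ has height $0$ if $i\equiv j\pmod2$, and height $\operatorname{sign}(i)$ otherwise. Put
$$Z_j=\{i\in I_j:\ i<0,\ i\equiv j\}\ \cup\ \{i\in I_j:\ i>0,\ i\not\equiv j\}.$$
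This set lies in $I_j\cap I_{j+1}$, and contains exactly one label of each absolute value occurring there.

Let $d:F_j\to F_{j+1}$ be nonzero, and let $Z$ be the support of its image. Then $Z$ is upward closed in $F_j$ and downward closed in $F_{j+1}$. The two orders agree on $Z$. We claim that $Z=Z_j$.

Of two adjacent labels in $Z_j$, the positive one is $\succ$ the negative one in both modules, by Theorem C. So if $Z$ contains one of them, it contains the other. Hence $Z$ either contains $Z_j$ or is disjoint from it.

Suppose $i\in Z\setminus Z_j$. Let $i'\in Z_j$ have the same sign as $i$, with $|i'|=|i|-1$. Then $i'\succ i$ in $F_j$, so $i'\in Z$. But $i\succ i'$ in $F_{j+1}$, so the orders disagree on $Z$. This is a contradiction. Since $Z$ is nonempty, $Z=Z_j$.

Thus all nonzero maps $F_j\to F_{j+1}$ have the same kernel and the same image. The lowest component of the image is one-dimensional. Given two such maps, some nontrivial linear combination misses that component, and so is zero. Hence the Hom space has dimension one.

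Directly from the definitions,
$$I_j=Z_{j-1}\sqcup Z_j\quad(j\ne0),\qquad I_0=Z_{-1}\sqcup Z_0\sqcup\{0\}.$$
In $F_j$, the kernel of the outgoing map has support $I_j\setminus Z_j$. The image of the incoming map has support $Z_{j-1}$. So the image lies in the kernel. They are equal for $j\ne0$, and their quotient is $L(w_0)$ for $j=0$.

### 7.3 The complex of Jimbo, Lashkevich, Miwa and Pugai

Write $\varrho$ for the integer called $r$ in [JLMP]. Their algebra has $(q,t)=(x^{2\varrho},x^{2\varrho-2})$ with $0<x<1$, so $(a,b)=(\varrho,\varrho-1)$. Their module $\mathcal F_{l,k}$ is $F(x^{\varrho l-(\varrho-1)k})$. For $0<k<a$ and $0<l<b$, the terms of their complex are our $F_j$ with $(r,s)=(a-k,b-l)$.

Their differentials are the powers $X^m$, with $m=k$ or $a-k$, of Lukyanov's screening operator. By [JLMP, Lemma 5], $X^m$ is a nonzero constant times a torus integral of $m$ screening currents, with a ratio of theta functions for each pair of variables.

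Put $y=z_j/z_i$ and $\Theta(y)=(y;q)_\infty(q/y;q)_\infty$. Up to monomials, the contraction of a pair of currents times that ratio is
$$\frac{(1-y)(\kappa y;q)_\infty}{(ty;q)_\infty}\cdot\frac{\Theta(1/y)}{\Theta(1/(\kappa y))}=-\kappa y\,\frac{(y;q)_\infty(1/y;q)_\infty}{(ty;q)_\infty(t/y;q)_\infty}.$$
The monomials and the zero modes combine to $(z_1\cdots z_m)^{-n}$. So $X^m$ is a nonzero multiple of the operator $Q$ of Lemma 7. By §7.2, their complex resolves $L(w_0)$ for every $0<x<1$. ∎
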